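\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\M}{\mathsf M}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}

\title{On the role of the regularization parameter\\ in the sample complexity of entropic optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plug-in estimators for entropic optimal transport converge at parametric rates, but for general marginals the known constants for maps and couplings are exponential in the inverse regularization $\eta$. We find the right dependence on $\eta$ for arbitrary measures on a ball of diameter one in $\R^d$. In squared loss, the entropic regression function is estimated at the dimension-free rate $\eta e^{\eta}/n$, and no estimator beats $\min\{n^{-1/2},e^\eta/n\}$. In $L^1$, and for bounded test functions, the exponential disappears. The coupling and its density are estimated at the rate $\eta^{3d/4}/\sqrt n$, and the regression function at the rate $\eta^{3d/4-1/2}\log n/\sqrt n$ when $d\ge2$. For $d\ge 2$ both exponents of $\eta$ are minimax optimal. For subGaussian marginals the $L^1$ rate $1/\sqrt n$ persists up to logarithms, while the squared rate $1/n$ fails.
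\end{abstract}

\section{Introduction}

Optimal transport (OT) matches two probability measures $\mu$ and $\nu$ on $\R^d$ by minimizing $\int\|x-y\|^2\ud\pi$ over the set $\Pi(\mu,\nu)$ of their couplings. Such a matching lets one carry labels or other information from one dataset to another. It is costly to compute and, in high dimension, hard to estimate \cite{CNR25}. It is therefore common \cite{Cut13} to solve instead the entropic problem
\begin{equation}\label{eq:primal}
S(\mu,\nu):=\min_{\pi\in\Pi(\mu,\nu)}\Big\{\int\|x-y\|^2\ud\pi(x,y)+\frac1\eta\KL(\pi\|\mu\otimes\nu)\Big\}.
\end{equation}
Its minimizer $\pi_\star$ is the \emph{Schr\"odinger coupling}, which is a good proxy for an OT coupling only when $\eta$ is large.

We observe independent samples $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$, with empirical measures $\mu_n$ and $\nu_n$. The Schr\"odinger coupling $\pi_n$ of $\mu_n$ and $\nu_n$ is the plug-in estimator of $\pi_\star$.

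The first statistical results concerned the cost \cite{GCB19,MNW19}; see also \cite{BGLN23}. Rigollet and Stromme \cite{RS22} then treated the coupling itself. For bounded supports and in any dimension, they proved that the bias of the cost and the squared errors of the density and of the regression function $\E_{\pi_\star}[Y\,|\,X=x]$ are $O(1/n)$. They also proved that $(\pi_n-\pi_\star)(\phi)=O(1/\sqrt n)$ for bounded $\phi$. Their constants are exponential in $\eta$, for instance $e^{15\eta}/\eta$ for the bias, and they left the correct dependence on $\eta$ open.

Later work obtains polynomial constants by giving up either the rate or the generality. Stromme \cite{Str24} allows arbitrary bounded supports, but his bounds for maps and densities are in empirical norms and correspond to errors of order $n^{-1/4}$. Parametric rates with polynomial constants are known when one measure is a regular measure on a manifold \cite{Str24}, when the supports are convex and the densities are bounded above and below \cite{GNS26}, in a regular semi-discrete setting \cite{PDN23}, and under a stability hypothesis on the Sinkhorn map \cite{Bel26}. Each of these assumptions rules out bottlenecks, that is, pairs of regions between which $\pi_\star$ moves very little mass.

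We allow bottlenecks, and find that the answer depends on the loss.
\begin{itemize}
\item \emph{In squared loss the constant is exponential, and the exponent is $1$.} The regression function is estimated at the rate $\eta e^\eta/n$, with a numerical constant. No estimator beats $\min\{n^{-1/2},e^\eta/n\}$, even for measures with at most three atoms.
\item \emph{In $L^1$ the constant is polynomial, and the exponent is $3d/4$.} The coupling and its density are estimated at the rate $\eta^{3d/4}/\sqrt n$. For $d\ge2$ the regression function gains a factor $\sqrt\eta$, up to a logarithm, and neither exponent can be improved by any estimator.
\item \emph{For subGaussian marginals} the $L^1$ rate is $1/\sqrt n$ up to logarithms. The previous rate, for a different estimator, was $n^{-1/6}$ \cite{WMA23}. The squared rate $1/n$, proved in \cite{GM26} when one marginal has finite support, is false in general.
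\end{itemize}

The polynomial bounds come from a deterministic inequality (Proposition~\ref{prop:stab}): the Schr\"odinger coupling is a Lipschitz function of a marginal in total variation, with a constant of order $\eta^{d/2}$. The stability of these couplings has been studied before, for example in \cite{EN22,CCGT24}, but we know of no such bound for arbitrary marginals. The inequality is a nonlinear relative of the fact that no wire of an electrical network carries more than the total current injected.

Several ingredients are borrowed. Measuring the sampling error only at the population potentials is the method of \cite{RS22}, and bounding the $L^2$ norm of the density by a covering number is due to \cite{Str24}. Our Lipschitz constant is a Shtarkov sum \cite{Sht87}. We estimate it with Minty's trick \cite{Min62}, which was used for entropic OT in \cite{CPT23}. Adding the query point to the sample appears in \cite{Str23}, and our leave-one-out bound is a maximum principle in the spirit of \cite{FL89}. The three-atom example is related to the lower bound of \cite{PDN23} for unregularized maps. The main lower bound uses the moment-matching priors of \cite{LNS99,CL11}.

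Section~\ref{sec:prelim} recalls duality and defines the estimators. Section~\ref{sec:main} states the results, including an application to transfer learning. Section~\ref{sec:proofs} contains the proofs, except for three auxiliary arguments that are placed in the appendix.

\medskip\noindent{\sc Notation.} We write $\mu(f)=\int f\ud\mu$. For a signed measure, $\|\cdot\|_1$ is the total mass of its absolute value. The closed ball of radius $1/2$ around the origin is $\cB$. The constants $C,c>0$ are numerical, and $C_d,c_d>0$ depend only on $d$. In particular, no constant hides a dependence on $\eta$. Throughout, $\eta\ge1$ and $n\ge2$.

\section{Preliminaries on entropic optimal transport}\label{sec:prelim}

Except in Theorem~\ref{thm:subg}, we use the normalization of \cite{RS22} and assume nothing else.

\begin{assumption}\label{ass}
The measures $\mu$ and $\nu$ are supported in $\cB$.
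\end{assumption}

\subsection{Duality theory}

We use the following standard facts \cite{Nut21}. If $\mu$ and $\nu$ have finite second moments, then \eqref{eq:primal} has a unique minimizer. Its density with respect to $\mu\otimes\nu$ is
\begin{equation}\label{eq:density}
p_\star(x,y)=e^{\eta(f_\star(x)+g_\star(y)-\|x-y\|^2)}
\end{equation}
for integrable potentials $f_\star,g_\star$, and $S(\mu,\nu)=\mu(f_\star)+\nu(g_\star)$. Conversely, a coupling with a density of this form is the minimizer. We write $p_n,f_n,g_n$ for the same objects attached to $(\mu_n,\nu_n)$.

\subsection{Quantities of interest and canonical extensions}

The marginal constraints read
\begin{equation}\label{eq:marg}
\nu(p_\star(x,\cdot))=\mu(p_\star(\cdot,y))=1,\qquad \nu_n(p_n(x,\cdot))=\mu_n(p_n(\cdot,y))=1 .
\end{equation}
As in \cite{RS22}, we extend the potentials to $\R^d$ by requiring \eqref{eq:marg} for all $x$ and $y$. The \emph{cost} is $S=S(\mu,\nu)$, estimated by $S_n=S(\mu_n,\nu_n)$. The \emph{density} $p_\star$ is estimated by $p_n$. The \emph{map}, or entropic regression function, and its estimator are
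\[
b_\star(x)=\int y\,p_\star(x,y)\ud\nu(y),\qquad b_n(x)=\frac1n\sum_{j=1}^nY_j\,p_n(x,Y_j).
\]

\subsection{Gibbs kernels}

The \emph{Gibbs kernel} built on a probability measure $\kappa$ on $\cB$ is the family of probability measures
\[
q_x(\mathrm dy)=\frac{e^{-\eta\|x-y\|^2}\kappa(\mathrm dy)}{\int e^{-\eta\|x-y'\|^2}\kappa(\mathrm dy')},\qquad x\in\cB .
\]
We write $q_x(y)$ for the displayed density with respect to $\kappa$, and $Pq=\int q_x\ud P(x)$. The conditional laws $q^\star_x=p_\star(x,\cdot)\nu$ and $q^n_x=p_n(x,\cdot)\nu_n$ are Gibbs kernels. Finally, set
\[
\M:=\min\big\{e^\eta,\ e(1+\sqrt{8\eta})^d\big\}\le C_d\,\eta^{d/2}.
\]

\section{Main results}\label{sec:main}

\subsection{Sample complexity}

\paragraph{Cost.} The first result identifies the exponential constant in the bias.

\begin{theorem}\label{thm:cost}
In any dimension, $0\le\E S_n-S\le Ce^\eta/n$. If $\mu=\nu$ is uniform on two points at distance one, then $n(\E S_n-S)\to\sinh^2(\eta/2)/\eta$ as $n\to\infty$.
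\end{theorem}

\paragraph{Map.} For the map, the two losses behave very differently.

\begin{theorem}\label{thm:map}
We have
\begin{align}
\E\|b_n-b_\star\|_{L^2(\mu)}^2&\le C\,\frac{\eta e^\eta}{n},\label{eq:map2}\\
\E\|b_n-b_\star\|_{L^1(\mu)}&\le C_d\,\frac{\eta^{3d/4}}{\sqrt n},\label{eq:map1}\\
\E\|b_n-b_\star\|_{L^1(\mu)}&\le C_d\,\frac{\eta^{3d/4-1/2}\log n}{\sqrt n}\qquad\text{if }d\ge2.\label{eq:map1b}
\end{align}
\end{theorem}

Since $\|b_n-b_\star\|\le1$ pointwise, the right-hand side of \eqref{eq:map1} also bounds the squared error.

\paragraph{Density.} The norm of $L^1(\mu\otimes\nu_n)$ measures the error in the weights that a new point $x\sim\mu$ assigns to $Y_1,\dots,Y_n$. It controls all the regression estimators considered here.

\begin{theorem}\label{thm:density}
We have $\E\|p_n-p_\star\|_{L^1(\mu_n\otimes\nu_n)}\le C\M^{3/2}/\sqrt n$. For every $t>0$, with probability at least $1-3e^{-t}$,
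\[
\|p_n-p_\star\|_{L^1(\mu\otimes\nu_n)}\le C_d\,\frac{\eta^{3d/4}+\eta^{d/2}\sqrt t}{\sqrt n}.
\]
\end{theorem}

\paragraph{Coupling.} The next bound is dimension-free when $\M=e^\eta$, and it is polynomial in $\eta$ in every fixed dimension.

\begin{theorem}\label{thm:coupling}
Let $\phi$ be measurable with $|\phi|\le1$. For every $t>0$, with probability at least $1-6e^{-t}$,
\[
|(\pi_n-\pi_\star)(\phi)|\le C\,\frac{\M^{3/2}+\M\sqrt t}{\sqrt n}.
\]
In particular, $\E|(\pi_n-\pi_\star)(\phi)|\le C_d\,\eta^{3d/4}/\sqrt n$.
\end{theorem}

\subsection{Lower bounds}

In this section, infima are over all estimators based on the two samples, and suprema are over all $\mu,\nu$ satisfying Assumption~\ref{ass}.

\begin{theorem}\label{thm:low2}
For all $d\ge1$ and $\eta\ge5$,
\[
\inf_{\hat b}\sup_{\mu,\nu}\E\|\hat b-b_\star\|^2_{L^2(\mu)}\ge c\,\min\Big\{\frac1{\sqrt n},\frac{e^\eta}n\Big\}.
\]
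\end{theorem}

Thus \eqref{eq:map2} is optimal up to the factor $\eta$ once $n\ge e^{2\eta}$. In fixed dimension, Theorems~\ref{thm:map} and~\ref{thm:low2} give the minimax squared risk for all $n$, up to factors polynomial in $\eta$.

\begin{theorem}\label{thm:low1}
Let $d\ge2$, $\eta\ge2$ and $\eta^{50d}\le n\le e^{c_d\eta}$, and put
\[
\mathsf R=\frac{(\eta/\log n)^{3d/4}}{\sqrt n\,\log\eta}.
\]
There is a function $\phi$ with $|\phi|\le1$ such that
\begin{gather*}
\inf_{\hat\theta}\sup_{\mu,\nu}\E|\hat\theta-\pi_\star(\phi)|\ge c_d\mathsf R,\qquad
\inf_{\hat p}\sup_{\mu,\nu}\E\|\hat p-p_\star\|_{L^1(\mu\otimes\nu_n)}\ge c_d\mathsf R,\\
\inf_{\hat b}\sup_{\mu,\nu}\E\|\hat b-b_\star\|_{L^1(\mu)}\ge c_d\sqrt{\frac{\log n}{\eta}}\;\mathsf R .
\end{gather*}
\end{theorem}

In this range the plug-in estimators are minimax up to powers of $\log n$. Taking $n=\lceil\eta^{50d}\rceil$ shows that the exponents of $\eta$ in \eqref{eq:map1b} and in Theorems~\ref{thm:density} and~\ref{thm:coupling} cannot be lowered.

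We do not remove these logarithms or the factor $\eta$ in \eqref{eq:map2}. We also do not determine the $L^1$ risk for $d=1$ or outside the range above, nor the best constant for the density in $L^2(\mu\otimes\nu)$.

\subsection{Unbounded supports}

Call $\mu$ \emph{subGaussian} if $\int e^{\|x\|^2}\ud\mu\le2$. Other variance proxies reduce to this one by rescaling.

\begin{theorem}\label{thm:subg}
If $\mu$ and $\nu$ are subGaussian and $|\phi|\le1$, then
\[
\E|(\pi_n-\pi_\star)(\phi)|+\E\|b_n-b_\star\|_{L^1(\mu)}+\E\|b_n-b_\star\|^2_{L^2(\mu)}\le C_d\,\frac{\eta^{3d/4}(\log n)^{1+3d/4}}{\sqrt n}.
\]
For each fixed $\eta>1$ and all large $n$, every estimator satisfies $\E\|\hat b-b_\star\|^2_{L^2(\mu)}\ge c\,n^{-\frac12-\frac1{2\eta}}$ for some subGaussian pair.
\end{theorem}

\subsection{Application to transfer learning}

In the model of \cite{RS22}, each $Y_j$ comes with a label $A_j\in[-1,1]$, and the pairs $(Y_j,A_j)$ are i.i.d.\ copies of $(Y,A)$. One predicts $A$ from $X$, where $(X,Y)\sim\pi_\star$ and $A$ is independent of $X$ given $Y$. The regression function and its estimator are
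\[
h_\star(x)=\E[A\,p_\star(x,Y)],\qquad h_n(x)=\frac1n\sum_{j=1}^nA_j\,p_n(x,Y_j).
\]

\begin{theorem}\label{thm:transfer}
We have $\E\|h_n-h_\star\|^2_{L^2(\mu)}\le C\eta e^\eta/n$ and $\E\|h_n-h_\star\|_{L^1(\mu)}\le C_d\eta^{3d/4}/\sqrt n$. If $A\in\{0,1\}$, the classifier $\one(h_n>1/2)$ has expected excess risk at most $C_d\eta^{3d/4}/\sqrt n$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Structural results}

\begin{proposition}[Stability]\label{prop:stab}
Let $q,q'$ be Gibbs kernels built on equivalent measures, and let $P$ be a probability measure on $\cB$. Let $\ell\ge0$ be measurable, and let $\sigma$ be a finite measure with $\ell(x)q_x\le\sigma$ for all $x\in\cB$. Then
\[
\int\ell(x)\,\|q'_x-q_x\|_1\ud P(x)\le2\,\|\sigma\|_1\,\|Pq'-Pq\|_1 .
\]
\end{proposition}

\begin{proof}
The density of $q'_x$ with respect to $q_x$ has the form $w_x(y)=e^{u(x)-v(y)}$. For $a\in\R$ define
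\[
F_x(a)=\int\sgn(a-v(y))\,(w_x(y)-1)\ud q_x(y).
\]
Since $\int(w_x-1)\ud q_x=0$, we may replace $\sgn(a-v(y))$ by $\sgn(a-v(y))-\sgn(a-u(x))$. This difference is zero or has the sign of $u(x)-v(y)$, which is the sign of $w_x(y)-1$. Hence $F_x(a)\ge0$. Moreover,
\[
\int F_x(a)\ud P(x)=\int\sgn(a-v)\ud(Pq'-Pq)\le\|Pq'-Pq\|_1 .
\]
Next, $|w_x(y)-w_x(y')|=\sgn(v(y')-v(y))\,[(w_x(y)-1)-(w_x(y')-1)]$. By Jensen's inequality and symmetry,
\[
\|q'_x-q_x\|_1\le\iint|w_x(y)-w_x(y')|\ud q_x(y)\ud q_x(y')=2\int F_x(v(y'))\ud q_x(y').
\]
Multiply by $\ell(x)$. As $F_x\ge0$, we may replace $\ell(x)q_x$ by $\sigma$. Integrating in $x$ finishes the proof.
\end{proof}

\begin{proposition}[Domination]\label{prop:dom}
For every Gibbs kernel $q$ there is a measure $\sigma$ with $\|\sigma\|_1\le\M$ and $q_x\le\sigma$ for all $x\in\cB$. In particular, $(\mu\otimes\nu)(p_\star^2)\le\M$.
\end{proposition}

\begin{proof}
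Let $\sigma$ have density $\max_{x\in\cB}q_x(y)$ with respect to $\kappa$. This density is at most $e^\eta$.

For the other bound, cover the unit ball by at most $(1+\sqrt{8\eta})^d$ closed balls of radius $(2\eta)^{-1/2}$. For each such ball $O$, let $E_O$ be the closed set of $y\in\cB$ that have a maximizer $x$ with $x+y\in O$. These sets cover $\cB$. Take $y,y'\in E_O$ with corresponding maximizers $x,x'$. Then
\[
2\eta\langle x-x',y-y'\rangle\le\tfrac\eta2\|(x+y)-(x'+y')\|^2\le1,
\]
and therefore
\[
q_x(y)q_{x'}(y')=e^{2\eta\langle x-x',y-y'\rangle}q_x(y')q_{x'}(y)\le e\,q_x(y')q_x(y).
\]
So $q_{x'}(y')\le e\,q_x(y')$. Fixing $(x,y)$ and integrating over $y'\in E_O$ gives $\sigma(E_O)\le e$.

Finally, \eqref{eq:marg} gives $(\mu\otimes\nu)(p_\star^2)\le\int\max_xp_\star(x,y)\ud\nu(y)\le\M$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:stab} does not use the form of the cost. Consider a bounded cost that is $L$-Lipschitz in each variable, and suppose that \emph{one} of the two supports splits into $N$ cells of diameter at most $1/(2L\eta)$. Then Proposition~\ref{prop:dom} holds on the supports with $\M=eN$. Indeed, $q_x\le e\,q_{x'}$ for $x,x'$ in one cell, and $q_x(y)\le e/\kappa(E)$ for $y$ in a cell $E$. The proofs below then give Theorem~\ref{thm:coupling} and the first part of Theorem~\ref{thm:density} with $\M=eN$. This is the minimum intrinsic dimension scaling of \cite{Str24}, at the parametric rate.
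\end{remark}

We also need a crude factorization. Write $p_\star=m\,\alpha(x)\beta(y)e^{-\eta\|x-y\|^2}$ with $\mu(\alpha)=\nu(\beta)=1$. By \eqref{eq:marg}, the functions $m\alpha$ and $m\beta$ take values in $[1,e^\eta]$ on $\cB$, and hence $m\in[1,e^\eta]$. Therefore, on $\cB\times\cB$,
\begin{equation}\label{eq:factor}
e^{-\eta}m\alpha\beta\le p_\star\le m\alpha\beta,\qquad m\beta\ge1,\qquad\alpha,\beta\le e^\eta,\qquad e^{-2\eta}\le p_\star\le e^{2\eta}.
\end{equation}
The same holds for any other pair of marginals on $\cB$, with its own $m,\alpha,\beta$.

\paragraph{An intermediate kernel.} Put $r(x)=\nu_n(p_\star(x,\cdot))$ and $s(y)=\mu_n(p_\star(\cdot,y))$. Define
\[
\tilde q_x=\frac{p_\star(x,\cdot)\,\nu_n}{r(x)},\qquad\tilde b(x)=\int y\ud\tilde q_x(y),\qquad D(x)=\|q^n_x-\tilde q_x\|_1 .
\]
The Gibbs kernel $\tilde q$ depends only on the $Y_j$. We have
\begin{equation}\label{eq:red}
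\nu_n\big(|p_n(x,\cdot)-p_\star(x,\cdot)|\big)\le D(x)+|r(x)-1|,\qquad\|b_n(x)-\tilde b(x)\|\le D(x)/2 .
\end{equation}
Also $\|\tilde b(x)-b_\star(x)\|\le\frac12|r(x)-1|+\|\frac1n\sum_jY_jp_\star(x,Y_j)-b_\star(x)\|$. Both terms are norms of centered i.i.d.\ averages, so Proposition~\ref{prop:dom} gives
\begin{equation}\label{eq:oracle}
\E\,\mu((r-1)^2)\le\M/n,\qquad\E\|\tilde b-b_\star\|^2_{L^2(\mu)}\le\M/n .
\end{equation}
It remains to control $D$.

\subsection{Dimension-free rates}

Write $z=\log(p_n/p_\star)=u(x)-v(y)$, so that $|z|\le4\eta$ by \eqref{eq:factor}. Let
\[
\cE=(\mu_n\otimes\nu_n)\big((p_n-p_\star)z\big),\qquad\Omega=\{\mu_n(\alpha)\ge\tfrac12,\ \nu_n(\beta)\ge\tfrac12\}.
\]

\begin{lemma}\label{lem:in}
We have $\p(\Omega^c)\le8e^\eta/n$, $\E[\cE\one_\Omega]\le20\eta e^\eta/n$ and $\E\,\mu_n(D^2)\le C\eta e^\eta/n$. The same holds when the sample from $\mu$ has size $n+1$.
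\end{lemma}

\begin{proof}
The first bound is Chebyshev's inequality, since $\mu(\alpha^2)$ and $\nu(\beta^2)$ are at most $e^\eta$.

Shift $u$ and $v$ by a common constant so that $\nu_n(\beta v)=0$, and put $\mathcal N=\mu_n(\alpha u^2)+\nu_n(\beta v^2)$. We have $(e^z-1)z\ge z^2/(1+|z|)\ge z^2/(5\eta)$. Hence, on $\Omega$, \eqref{eq:factor} gives
\[
\cE\ge\frac{m}{5\eta e^\eta}(\mu_n\otimes\nu_n)\big(\alpha\beta(u-v)^2\big)\ge\frac{m\,\mathcal N}{10\eta e^\eta}.
\]
On the other hand, \eqref{eq:marg} gives $\cE=\mu_n(u(1-r))-\nu_n(v(1-s))$. So $\cE^2\le\mathcal N\,\Xi$, where
\[
\Xi=\mu_n\big((1-r)^2/\alpha\big)+\nu_n\big((1-s)^2/\beta\big).
\]
It follows that $\cE\le10\eta e^\eta\,\Xi/m$ on $\Omega$. The weights now cancel, because
\[
\E\,\Xi\le\frac1n(\mu\otimes\nu)\Big(\frac{p_\star^2}\alpha+\frac{p_\star^2}\beta\Big)\le\frac mn\,\pi_\star(\beta+\alpha)=\frac{2m}n .
\]
This proves the second bound.

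For each $x$, with $r=r(x)$, Pinsker's inequality gives
\[
\nu_n\big((p_n-p_\star)z\big)=\KL(q^n_x\|\tilde q_x)+r\,\KL(\tilde q_x\|q^n_x)+(r-1)\log r\ge D(x)^2/2 .
\]
Thus $\mu_n(D^2)\le2\cE\one_\Omega+4\cdot\one_{\Omega^c}$, which proves the third bound. The argument is unchanged for a larger sample from $\mu$.
\end{proof}

\paragraph{Bias of cost.} Let $\mathcal K=(\mu_n\otimes\nu_n)(p_nz-p_n+p_\star)$. Since $z\le e^z-1$ and $ze^z\ge e^z-1$, we have $0\le\mathcal K\le\cE$. By \eqref{eq:density} and \eqref{eq:marg},
\[
\mathcal K=\eta\big(S_n-\mu_n(f_\star)-\nu_n(g_\star)\big)+U,\qquad U=(\mu_n\otimes\nu_n)(p_\star-1).
\]
The $n^2$ terms of $U$ are centered and uncorrelated. Hence $\E U^2\le\M/n^2$ and $\E S_n-S=\E\mathcal K/\eta$. On $\Omega^c$ we use $\mathcal K\le4\eta+|U|$. Lemma~\ref{lem:in} then gives $\E\mathcal K\le C\eta e^\eta/n$, which is the first claim of Theorem~\ref{thm:cost}. The example is computed in Appendix~\ref{app:two}.

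\paragraph{Map in squared loss.} To pass from $\mu_n$ to $\mu$, draw one more point $X_{n+1}\sim\mu$. Let $p^+$ and $q^+$ be the density and the kernel attached to $(\mu_{n+1},\nu_n)$.

\begin{lemma}\label{lem:loo}
We have $\E\sup_{x\in\cB}\|q^n_x-q^+_x\|_1\le8e^\eta/n$.
\end{lemma}

\begin{proof}
In this proof $m,\alpha,\beta$ are the factors of $p^+$ in \eqref{eq:factor}, so that $\mu_{n+1}(\alpha)=1$. Write $p_n=p^+e^{u(x)-v(y)}$. Let $v_{\max}$ and $v_{\min}$ be the extreme values of $v$ on $\{Y_1,\dots,Y_n\}$. Both $q^n_x$ and $q^+_x$ have mass one, so $v_{\min}\le u\le v_{\max}$. The marginal constraints give
\[
\int p^+(x,y)\big(e^{u(x)-v(y)}-1\big)\ud\mu_n(x)=\frac{p^+(X_{n+1},y)-1}{n}.
\]
The right-hand side lies between $-m\beta(y)/n$ and $m\alpha(X_{n+1})\beta(y)/n$. At a sample point where $v$ is extreme, the integrand has constant sign, so we may use $p^+\ge e^{-\eta}m\alpha\beta$. This yields
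\[
\mu_n\big(\alpha\,(1-e^{u-v_{\max}})\big)\le\frac{e^\eta}n,\qquad\mu_n\big(\alpha\,(e^{u-v_{\min}}-1)\big)\le\frac{e^\eta\alpha(X_{n+1})}n .
\]
Put $\theta=1-e^{v_{\min}-v_{\max}}$. Adding the two bounds and using $e^{u-v_{\min}}\ge1$ gives $\mu_n(\alpha)\,\theta\le e^\eta(1+\alpha(X_{n+1}))/n$.

Since $q^n_x\ge(1-\theta)q^+_x$, we have $\|q^n_x-q^+_x\|_1\le2\theta$. If $\alpha(X_{n+1})\le n/2$, then $\mu_n(\alpha)\ge1/2$, and so
\[
\sup_x\|q^n_x-q^+_x\|_1\le4e^\eta\big(1+\alpha(X_{n+1})\big)/n .
\]
Otherwise this bound is trivial. Finally, $\E\,\alpha(X_{n+1})=\E\,\mu_{n+1}(\alpha)=1$ by exchangeability.
\end{proof}

By exchangeability and Lemmas~\ref{lem:in} and~\ref{lem:loo},
\begin{equation}\label{eq:D2}
\E\,\mu(D^2)=\E\,D(X_{n+1})^2\le2\,\E\int\|q^+_x-\tilde q_x\|_1^2\ud\mu_{n+1}(x)+\frac{32e^\eta}n\le C\,\frac{\eta e^\eta}n .
\end{equation}
Together with \eqref{eq:red}, \eqref{eq:oracle} and $\M\le e^\eta$, this proves \eqref{eq:map2}.

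\subsection{Polynomial rates}

Let $\Delta=\|\mu_n\tilde q-\nu_n\|_1$. Since $\mu_nq^n=\nu_n$, Propositions~\ref{prop:stab} and~\ref{prop:dom} give
\begin{equation}\label{eq:Dn}
\mu_n(D)\le2\M\Delta .
\end{equation}

\begin{lemma}\label{lem:Delta}
Let $\Delta_1=\|\mu_n\tilde q-\mu\tilde q\|_1$ and $\Delta_2=\mu(|r-1|)$. Then $\Delta\le\Delta_1+\Delta_2$. Each $\Delta_i$ has mean at most $\sqrt{\M/n}$, and exceeds $\sqrt{\M/n}+\sqrt{2t/n}$ with probability at most $e^{-t}$.
\end{lemma}

\begin{proof}
By \eqref{eq:marg}, $\nu_n=\int r(x)\tilde q_x\ud\mu(x)$. Hence $\|\mu\tilde q-\nu_n\|_1\le\Delta_2$.

Condition on the $Y_j$, and let $\sigma$ dominate $\tilde q$ as in Proposition~\ref{prop:dom}. Summing over the atoms $y$ of $\nu_n$,
\[
\E[\Delta_1\mid Y_1,\dots,Y_n]\le\sum_y\sqrt{\frac1n\int\tilde q_x(\{y\})^2\ud\mu(x)}\le\sum_y\sqrt{\frac{\sigma(\{y\})\,\mu\tilde q(\{y\})}n}\le\sqrt{\frac\M n}.
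\]
The mean of $\Delta_2$ is bounded by \eqref{eq:oracle}. Changing one $X_i$ changes $\Delta_1$ by at most $2/n$. Changing one $Y_j$ changes $\Delta_2$ by at most $2/n$, because $\mu(p_\star(\cdot,y))=1$. The bounded differences inequality gives the tails.
\end{proof}

\paragraph{Coupling.} Let $\phi_1(x)=\int\phi(x,y)\ud\tilde q_x(y)$ and $\phi_2(y)=\int\phi(x,y)p_\star(x,y)\ud\mu(x)$. Both are bounded by $1$, and
\[
|(\pi_n-\pi_\star)(\phi)|\le\mu_n(D)+|(\mu_n-\mu)(\phi_1)|+\Delta_2+|(\nu_n-\nu)(\phi_2)| .
\]
Apply Hoeffding's inequality to the second term, conditionally on the $Y_j$, and to the fourth term. Then \eqref{eq:Dn} and Lemma~\ref{lem:Delta} prove Theorem~\ref{thm:coupling}.

\paragraph{Density.} The first claim of Theorem~\ref{thm:density} follows from \eqref{eq:red}, \eqref{eq:Dn} and Lemma~\ref{lem:Delta}, since $\E\,\mu_n(|r-1|)=\E\Delta_2$.

For the second claim, split $\cB$ into at most $(1+4\eta)^d$ cells of diameter at most $1/(2\eta)$. Let $x,x'$ lie in one cell, and let $q,q'$ be Gibbs kernels built on equivalent measures. Then
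\begin{equation}\label{eq:harnack}
q_x\le e\,q_{x'},\qquad\|q'_x-q_x\|_1\le2e\,\|q'_{x'}-q_{x'}\|_1 .
\end{equation}
The first inequality holds because $|2\eta\langle x-x',y\rangle|\le1/2$. For the second, let $w=\mathrm dq'_{x'}/\mathrm dq_{x'}$. Then $q'_x$ is the normalization of $wq_x$, so $\|q'_x-q_x\|_1\le2\int|w-1|\ud q_x$, and the first inequality applies.

Let $\Gamma=\sum_E|\mu_n(E)-\mu(E)|$, where the sum is over the cells. Its mean is at most $C_d\eta^{d/2}/\sqrt n$, and it exceeds its mean by $\sqrt{2t/n}$ with probability at most $e^{-t}$. Let $\mu^\circ\le\mu$ be obtained by scaling $\mu$ on each cell $E$ to have mass $\min\{\mu(E),\mu_n(E)\}$. Then $\|\mu-\mu^\circ\|_1\le\Gamma$. Moreover, for nonnegative functions $F$ and $G$,
\begin{equation}\label{eq:transfer}
\mu^\circ(F)\le\mu_n(G)\quad\text{if }F(x)\le G(x')\text{ whenever }x,x'\text{ lie in one cell.}
\end{equation}
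Combining this with \eqref{eq:harnack} and \eqref{eq:Dn}, we get
\begin{equation}\label{eq:D1}
\mu(D)\le2e\,\mu_n(D)+2\Gamma\le4e\M\Delta+2\Gamma .
\end{equation}
Now \eqref{eq:red} and Lemma~\ref{lem:Delta} finish the proof of Theorem~\ref{thm:density}.

\paragraph{Map in $L^1$.} Inequality \eqref{eq:map1} follows from \eqref{eq:red}, \eqref{eq:oracle} and \eqref{eq:D1}. To gain a factor $\sqrt\eta$, we use that few of the laws $q_x$ can be wide. For a probability measure $\rho$ on $\cB$, let $\ell_\tau(\rho)$ be the length of the interval $\{a:\tau\le\rho(y_1>a)\le1-\tau\}$. The next lemma is proved in Appendix~\ref{app:width}.

\begin{lemma}\label{lem:width}
Let $d\ge2$ and $0<\tau\le1/4$. For every Gibbs kernel $q$ there is a measure $\sigma$ with $\ell_\tau(q_x)\,q_x\le\sigma$ for all $x\in\cB$ and $\|\sigma\|_1\le C_d\,\eta^{(d-1)/2}\log(1/\tau)$.
\end{lemma}

It suffices to treat the first coordinate of $b_n-\tilde b$. Put $\tau=1/n$, let $\psi$ be the projection onto $[\tau,1-\tau]$, and define
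\[
H(\rho)=-\frac12+\int_{-1/2}^{1/2}\psi(\rho(y_1>a))\ud a .
\]
Then $|H(\rho)-\rho(y_1)|\le\tau$. Suppose that $\rho'\le2\rho$. If $\rho(y_1>a)$ lies outside $[\tau/2,1-\tau/2]$, then the integrands of $H(\rho)$ and $H(\rho')$ agree at $a$. Hence
\begin{equation}\label{eq:H}
|H(\rho')-H(\rho)|\le\ell_{\tau/2}(\rho)\,\|\rho'-\rho\|_1 .
\end{equation}

For $t\in[0,1]$, let $q^{(t)}$ be the kernel of the Schr\"odinger coupling of $\mu_n$ and $(1-t)\mu_n\tilde q+t\nu_n$. A Gibbs kernel is determined by any one of its measures $q_x$. So Proposition~\ref{prop:stab} shows that $q^{(0)}=\tilde q$ and $q^{(1)}=q^n$, and that $q^{(t)}_x$ is continuous in $(t,x)$. All these measures give positive mass to each $Y_j$ and no mass elsewhere. By compactness, there is a partition of $[0,1]$ in which consecutive points $t<t'$ satisfy $q^{(t')}_x\le2q^{(t)}_x$ for all $x\in\cB$.

By \eqref{eq:harnack}, $\ell_{\tau/2}(q_x)\le\ell_{\tau/6}(q_{x'})$ for $x,x'$ in one cell. We apply \eqref{eq:H}, \eqref{eq:harnack} and \eqref{eq:transfer}, and then Proposition~\ref{prop:stab} with Lemma~\ref{lem:width}. This gives
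\begin{align*}
\int\big|H(q^{(t')}_x)-H(q^{(t)}_x)\big|\ud\mu^\circ(x)&\le2e\int\ell_{\tau/6}(q^{(t)}_x)\,\|q^{(t')}_x-q^{(t)}_x\|_1\ud\mu_n(x)\\
&\le C_d\,\eta^{(d-1)/2}(\log n)\,(t'-t)\,\Delta .
\end{align*}
Summing over the partition and over the coordinates,
\[
\|b_n-\tilde b\|_{L^1(\mu)}\le C_d\big(\eta^{(d-1)/2}\Delta\log n+\Gamma+1/n\big).
\]
Take expectations and use \eqref{eq:oracle}. Since $d/2\le3d/4-1/2$ for $d\ge2$, we obtain \eqref{eq:map1b}.

\subsection{Proofs for transfer learning}

By \eqref{eq:red},
\[
|h_n(x)-h_\star(x)|\le D(x)+|r(x)-1|+\Big|\frac1n\sum_{j=1}^nA_jp_\star(x,Y_j)-h_\star(x)\Big|.
\]
Each of the last two terms has expected squared $L^2(\mu)$ norm at most $\M/n$. The two regression bounds follow from \eqref{eq:D2} and \eqref{eq:D1}.

The excess risk of the classifier is the integral of $|2h_\star-1|$ over the set where it disagrees with $\one(h_\star>1/2)$. On that set $|2h_\star-1|\le2|h_n-h_\star|$. This proves Theorem~\ref{thm:transfer}.

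\subsection{Lower bounds in squared loss}

We place a light atom inside a bottleneck. Let $R>0$ and $0<w\le1/2$, and set
\[
\gamma=\eta R^2,\qquad\delta=\tfrac18\sqrt{w/n},\qquad\eps=\max\{4\delta,\,60e^{-\gamma}\}.
\]
Assume that $\eps\le2w$. On a line, let $\mu$ give masses $1-w-\eps/2$, $\eps$ and $w-\eps/2$ to the points $0$, $R/2$ and $R$. Let $\nu_\pm$ give mass $w\pm\delta$ to $R$ and the remaining mass to $0$. We claim that every estimator satisfies
\begin{equation}\label{eq:three}
\max_\pm\E_\pm\|\hat b-b_\star\|^2_{L^2(\mu)}\ge c\,R^2\delta^2/\eps .
\end{equation}

Let $\lambda(a)=1/(1+e^{-a})$. By \eqref{eq:density}, the conditional probabilities of $Y=R$ at the three atoms of $\mu$ are $\lambda(a-\gamma)$, $\lambda(a)$ and $\lambda(a+\gamma)$ for some $a=a_\pm$. The marginal constraint is $G(a_\pm)=\pm\delta$, where $G$ is the increasing function
\[
G(a)=\eps\big(\lambda(a)-\tfrac12\big)+(1-w-\tfrac\eps2)\lambda(a-\gamma)-(w-\tfrac\eps2)\lambda(-a-\gamma).
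\]
On $[-2,2]$, the sum of the last two terms and its derivative are at most $e^{2-\gamma}\le\eps/8$ in absolute value. Since $\lambda(2)-\frac12>\frac38$, we get $G(2)\ge\eps/4\ge\delta$, and likewise $G(-2)\le-\delta$. So $a_\pm\in[-2,2]$.

On this interval $G'\le\eps/2$ and $\lambda'\ge1/10$. Hence the two values of $b_\star(R/2)=R\lambda(a_\pm)$ differ by at least $0.4R\delta/\eps$. On the other hand, $n\KL(\nu_+\|\nu_-)\le16n\delta^2/w=1/4$. Le Cam's two-point method gives \eqref{eq:three}.

For Theorem~\ref{thm:low2}, take $R=1$ and $w=1/2$, and translate the three points into $\cB$. The condition $\eps\le1$ holds for $\eta\ge5$.

For the second part of Theorem~\ref{thm:subg}, take $R^2=(\log n)/\eta$ and $w=n^{-1/\eta}/2$. Then $e^{-\gamma}=1/n$. For $\eta>1$ and large $n$, we have $R\ge1$ and $\eps=4\delta\le2w$. The measures are subGaussian because $1+2we^{R^2}=2$. The bound \eqref{eq:three} is then at least $c\delta\ge c\,n^{-1/2-1/(2\eta)}$.

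\subsection{Lower bounds in $L^1$}

We prove Theorem~\ref{thm:low1}. The construction has $2N$ sites whose masses are perturbed by about $(Nn)^{-1/2}$. Surpluses can only drain into one set, and deficits can only be filled from another. These two sets are joined by a single path with about $N$ edges. The perturbations therefore add up in absolute value, and their sum travels along the whole path.

In this section, constants in $O(\cdot)$ and $\asymp$ depend only on $d$. Put
\[
\rho=n^{-1/3},\qquad\lambda=\sqrt{(\log n)/(3\eta)},\qquad k=\lfloor1/(12\sqrt d\,\lambda)\rfloor,\qquad N=k^d .
\]
By the assumptions on $n$, we have $N\asymp(\eta/\log n)^{d/2}$ and $N\le\eta^{d/2}\le n^{1/100}$. By choosing $c_d$ small we may assume that $k$ is as large as we like.

\paragraph{Step 1: the support.} Inside $\Z^d\cap([0,4k+4]\times[0,8k]\times[0,4k]^{d-2})$, define two interlocking combs
\[
T_1=\{z_1=0\}\cup\{z_1\le4k,\ z_2\in8\Z\},\qquad T_2=\{z_1=4k+4\}\cup\{z_1\ge4,\ z_2\in4+8\Z\}.
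\]
Each comb is connected, and they are at distance $4$. The set $\Sigma$ of \emph{sites} consists of the points with $z_2\in\{2,6,\dots,8k-2\}$ and all other coordinates in $\{4,8,\dots,4k\}$. There are $2N$ sites. Each is at distance exactly $2$ from $T_1$ and from $T_2$.

Next, draw a self-avoiding path in $4\Z^d$ as follows. Go from $0$ to $-4e_2$. Visit all $N$ points of
\[
\{0,4,\dots,4k-4\}\times\{-4,-8,\dots,-4k\}\times\{0,4,\dots,4k-4\}^{d-2}
\]
in serpentine order, ending on the face $z_1=4k-4$. Continue in direction $e_1$ to the hyperplane $z_1=4k+4$. Take a shortest route to $(4k+4)e_1-4e_2$, and finish at $(4k+4)e_1$.

Subdivide this path into unit steps $z^0,\dots,z^L$, so that $N\le L=O(N)$. Then $z^0\in T_1$ and $z^L\in T_2$. The set $W=T_1\cup T_2\cup\{z^0,\dots,z^L\}$ is connected. For $0\le j<L$, the only lattice edge between $U_j=T_1\cup\{z^0,\dots,z^j\}$ and $W\setminus U_j$ is $\{z^j,z^{j+1}\}$. Each site is at distance at least $4$ from the path and from the other sites.

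Let $V=W\cup\Sigma$. Then $|V|\asymp N$, and $V$ lies in a cube of side $12k$. So a translate of $\lambda V$ lies in $\cB$, and we identify $V$ with this translate. In lattice units, the factor $e^{-\eta\|x-y\|^2}$ becomes $\rho^{\|z-z'\|^2}$.

\paragraph{Step 2: the measures.} Let $\chi=1/N$ on $T_1$, $\chi=N$ on $T_2$, and $\chi=1$ elsewhere. Define a probability measure on $V\times V$ by
\[
\pi^0(z,z')=Z^{-1}\rho^{\|z-z'\|^2}\chi(z)/\chi(z').
\]
Here $|V|\le Z\le2|V|$. By its form, $\pi^0$ is the Schr\"odinger coupling of its marginals, which we call $\mu$ and $\nu_0$. Both give mass at least $1/Z$ to each point. For every site $s$,
\begin{equation}\label{eq:site}
\pi^0(s,T_1)\asymp\pi^0(T_2,s)\asymp\rho^4,\qquad\pi^0(s,T_2)\asymp\pi^0(T_1,s)\asymp\rho^4/N^2 .
\end{equation}

Group the sites into pairs $(s_i,s_i')$, $i=1,\dots,N$, and put $\delta=(2Zn)^{-1/2}<1/Z$. For $t\in[-1,1]^N$, obtain $\nu_t$ from $\nu_0$ by adding $\delta t_i$ at $s_i$ and subtracting $\delta t_i$ at $s_i'$. Let $\pi^t$ be the Schr\"odinger coupling of $\mu$ and $\nu_t$. It has the form $\pi^t(z,z')=a(z)a'(z')\pi^0(z,z')$.

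\paragraph{Step 3: the flow along the path.} Apply Proposition~\ref{prop:stab} with $\ell=\one_{\{z\}}$ and with $\sigma$ the conditional law of $\pi^0$ at $z$. This gives
\begin{equation}\label{eq:entry}
|\pi^t(z,z')-\pi^0(z,z')|\le4N\delta\qquad\text{for all }z,z'.
\end{equation}
If $z=z'$, or if $z,z'$ are lattice neighbors in $W$, then $\pi^0(z,z')\ge\rho/(NZ)$. For such pairs,
\[
a(z)a'(z')=1+O(N^{5/2}n^{-1/6})=1+O(N^{-2}).
\]
The set $W$ is connected and has $O(N)$ points. So we may normalize $a$ and $a'$ to lie in $[1/2,2]$ on $W$. For a site $s$ we have $a(s)a'(s)\le2$. Also $a(s),a'(s)=O(\rho^{-4})$, by \eqref{eq:site} and because $\pi^t$ has mass one.

Put $\eps=\delta/N^2$, so that $\eps\ge c_dn^{-0.53}$. The following two families of pairs have total $\pi^t$-mass $O(\eps)$.
\begin{itemize}
\item Pairs of distinct, non-neighboring points of $W$. Their mass is $O(N^3\rho^2)$.
\item Pairs formed, in either order, by a site and a different site or a point of the path. Their mass is $O(N^2\rho^{16-8})$.
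\end{itemize}

Fix a site $s$, and let $\mathsf O_s=\pi^t(s,T_1)$ and $\mathsf I_s=\pi^t(T_2,s)$. By \eqref{eq:site} and the bounds on $a$ and $a'$,
\[
\pi^t(s,T_2)=O(\mathsf O_s/N^2),\qquad\pi^t(T_1,s)=O(\mathsf I_s/N^2),\qquad\mathsf O_s\mathsf I_s=O(\rho^8).
\]
In particular, $\min\{\mathsf O_s,\mathsf I_s\}=O(\eps)$. Let $\xi_s=\nu_0(s)-\nu_t(s)$, so that $|\xi_s|\le\delta$. Since $\mu(s)-\nu_0(s)=O(\eps)$, the marginal constraints at $s$ give
\[
\mathsf O_s\big(1+O(N^{-2})\big)-\mathsf I_s\big(1+O(N^{-2})\big)=\xi_s+O(\eps).
\]
Hence $\mathsf O_s=\max\{\xi_s,0\}+O(\eps)$ and $\pi^t(T_1,s)=O(\eps)$. Writing $|t|_1=\sum_i|t_i|$ and summing over the sites,
\[
\pi^t(\Sigma\times T_1)-\pi^t(T_1\times\Sigma)=\delta|t|_1+O(\delta).
\]

The net flow $\pi^t(U_j\times U_j^c)-\pi^t(U_j^c\times U_j)$ equals $\mu(U_j)-\nu_0(U_j)$, which does not depend on $t$. Therefore
\[
\pi^t(z^j,z^{j+1})-\pi^t(z^{j+1},z^j)=\mu(U_j)-\nu_0(U_j)+\delta|t|_1+O(\delta).
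\]
Define $\phi(z^j,z^{j+1})=1$ and $\phi(z^{j+1},z^j)=-1$ for $0\le j<L$, and $\phi=0$ elsewhere. Summing over $j$, we obtain a constant $\theta_0$ that does not depend on $t$, such that
\begin{equation}\label{eq:functional}
\pi^t(\phi)=\theta_0+L\delta\big(|t|_1+O(1)\big).
\end{equation}

\paragraph{Step 4: two priors.} We use \cite[Lemma 1]{CL11}, together with Bernstein's theorem on the polynomial approximation of $|x|$. For each even $J\ge2$, they provide probability measures $\Lambda_0,\Lambda_1$ on $[-1,1]$ with the same moments up to order $J$ and with $\int|x|\ud(\Lambda_1-\Lambda_0)\ge c/J$. Choose $J\asymp\log N$ such that $N\sqrt{2/(J+1)!}\le1/4$. Draw $t$ from $\Lambda_0^{\otimes N}$ or from $\Lambda_1^{\otimes N}$.

We claim that the two resulting laws of the data are within total variation distance $1/4$. Reveal the $X_i$. For each $Y_j$, reveal the pair of sites that contains it, or its value if it is not a site. The law of this information does not depend on $t$. Given it, the observations in different pairs are independent under both priors.

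Let $w_i$ be the $\nu_0$-mass of pair $i$, and let $n_i$ be the number of observations in it. Their conditional likelihood ratio with respect to $t=0$ is $\prod_j(1+t_i\psi_i(Y_j))$, where
\[
\psi_i=\delta\big(\one_{\{s_i\}}/\nu_0(s_i)-\one_{\{s_i'\}}/\nu_0(s_i')\big).
\]
Under $\nu_0$ conditioned on the pair, $\psi_i$ has mean zero and second moment at most $2Z\delta^2/w_i=1/(nw_i)$. Expand the product into orthogonal terms. The terms of degree at most $J$ have the same average under both priors. So the two averaged likelihood ratios are at squared $L^2$ distance at most
\[
4\sum_{l>J}\binom{n_i}l(nw_i)^{-l}.
\]
Since $\E\binom{n_i}l\le(nw_i)^l/l!$, this has expectation at most $8/(J+1)!$. Each pair therefore contributes at most $\sqrt{2/(J+1)!}$ to the total variation distance, which proves the claim.

Under the two priors, $|t|_1$ has variance at most $N$, and its means differ by at least $cN/J$. Apply Chebyshev's inequality to \eqref{eq:functional}. There is a threshold such that $\pi^t(\phi)$ is below it under the first prior and above it under the second, by a margin $c_dL\delta N/J$ and with probability at least $7/8$ in each case. Any estimator defines a test by comparison with this threshold. The two error probabilities of this test sum to at least $3/4$. Hence
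\begin{equation}\label{eq:final}
\inf_{\hat\theta}\sup_t\E_t|\hat\theta-\pi^t(\phi)|\ge c_d\,\frac{L\delta N}J\ge c_d\,\frac{N^{3/2}}{\sqrt n\log N}\ge c_d\mathsf R .
\end{equation}
This is the first bound of the theorem.

\paragraph{Step 5: density and map.} The measure $\mu$ is fixed, so estimators may use it. Given $\hat p$, set $\hat\theta=(\mu\otimes\nu_n)(\phi\hat p)$. Its risk is at most $\E\|\hat p-p_\star\|_{L^1(\mu\otimes\nu_n)}+n^{-1/2}$. Since $N$ is large, \eqref{eq:final} gives the second bound.

For the map, let $b^t$ be the regression function of $\pi^t$ in lattice units. Consecutive steps of the path are equal or orthogonal. So for $0<j<L$ there is a vector $\vartheta_j$ with $\|\vartheta_j\|\le\sqrt2$ and $\langle\vartheta_j,z^{j+1}-z^j\rangle=\langle\vartheta_j,z^j-z^{j-1}\rangle=1$. By the mass bounds of Step 3,
\[
\sum_{0<j<L}\mu(z^j)\langle\vartheta_j,b^t(z^j)-z^j\rangle=\pi^t(\phi)-\pi^t(z^0,z^1)+\pi^t(z^L,z^{L-1})+O(k\eps).
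\]
By \eqref{eq:entry}, this functional has an expansion of the form \eqref{eq:functional}, so \eqref{eq:final} holds for it too. Any $\hat b$ yields an estimator of it with error at most $\sqrt2\,\lambda^{-1}\|\hat b-b_\star\|_{L^1(\mu)}$. This gives the third bound and completes the proof.

\appendix

\section{Further proofs}

\subsection{Proof of Lemma~\ref{lem:width}}\label{app:width}

After changing the reference measure, write $q_x(y)=e^{2\eta(\langle x,y\rangle-\Psi(x))}$ with $\Psi$ convex. Let $x_{-1}\in\R^{d-1}$ denote the last $d-1$ coordinates of $x$. For $\xi\in\R^d$, let $x(\xi)$ minimize
\[
x'\mapsto\Psi(x')+\tfrac12\|x'_{-1}\|^2-\langle\xi,x'\rangle\qquad\text{over }\cB .
\]
For almost every $\xi$ the minimizer is unique, and it is the gradient of a convex function of $\xi$. Put $T=\log(1/\tau)\ge1$. We show that for all $x,y\in\cB$,
\begin{equation}\label{eq:vol}
\ell_\tau(q_x)\,q_x(y)\le C_d\,T\eta^{(d-1)/2}\int_{\|\xi\|\le3}q_{x(\xi)}(y)\ud\xi .
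\end{equation}
The right-hand side is then the density of the required measure $\sigma$.

Fix $x$ and $y$, and suppose that $\ell:=\ell_\tau(q_x)>0$. One of the sets $\{y':y'_1\ge y_1+\ell/3\}$ and $\{y':y_1'\le y_1-\ell/3\}$ has $q_x$-mass at least $\tau$. Let $y+\omega$ be the mean of $q_x$ conditioned on that set. Then $\|\omega\|\le1$ and $|\omega_1|\ge\ell/3$.

Define $G(x')=\Psi(x')-\Psi(x)-\langle x'-x,y\rangle$, so that $q_{x'}(y)=e^{-2\eta G(x')}q_x(y)$. By Jensen's inequality,
\[
e^{2\eta G(x')}=\int e^{2\eta\langle x'-x,y'-y\rangle}\ud q_x(y')\ge\tau\,e^{2\eta\langle x'-x,\omega\rangle}.
\]
That is, $\langle x'-x,\omega\rangle\le G(x')+T/(2\eta)$.

Now let $\xi=y+(0,x_{-1}+\zeta)+\theta\omega$, where $0\le\theta\le1/(2T)$ and $\|\zeta\|\le\eta^{-1/2}$. Comparing the minimizer $x'=x(\xi)$ with $x$ gives
\[
G(x')\le\langle\zeta,(x'-x)_{-1}\rangle-\tfrac12\|(x'-x)_{-1}\|^2+\theta\langle\omega,x'-x\rangle\le\frac1{2\eta}+\theta G(x')+\frac1{4\eta}.
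\]
Hence $G(x')\le3/(2\eta)$, and so $q_{x(\xi)}(y)\ge e^{-3}q_x(y)$. These points $\xi$ lie in the ball of radius $3$ and fill a cylinder of volume at least $c_d\,\ell\,T^{-1}\eta^{-(d-1)/2}$. This proves \eqref{eq:vol}.

\subsection{Proof of the upper bound in Theorem~\ref{thm:subg}}

Let $R^2=3\log n$, and let $B_R$ be the centered ball of radius $R$. Its complement has mass at most $\tau=2n^{-3}$ under $\mu$ and under $\nu$. Let $\mu^R,\nu^R$ be the two measures conditioned on $B_R$, with coupling $\pi^R$, kernel $q^R$ and map $b^R$. Dividing by $2R$ maps $B_R$ onto $\cB$ and replaces $\eta$ by $4R^2\eta$. It therefore replaces $\M$ by a number $\M_R\le C_d(\eta\log n)^{d/2}$.

Let $\bar q_x$ be $q^\star_x$ conditioned on $B_R$. This is a Gibbs kernel on $B_R$. The measure $\mu^R(\mathrm dx)\,\bar q_x(\mathrm dy)$ is within $4\tau$ of $\pi_\star$ in $\|\cdot\|_1$, so $\|\mu^R\bar q-\nu^R\|_1\le6\tau$. Propositions~\ref{prop:stab} and~\ref{prop:dom} give
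\[
\int\|q^R_x-\bar q_x\|_1\ud\mu^R(x)\le12\M_R\tau,\qquad\|\pi^R-\pi_\star\|_1\le16\M_R\tau .
\]
For $\mu$-almost every $x\in B_R$,
\[
\|b^R(x)-b_\star(x)\|\le R\,\|q^R_x-\bar q_x\|_1+2\int_{B_R^c}\|y\|\ud q^\star_x(y).
\]
For $j\in\{1,2\}$ it follows that $\int_{B_R}\|b^R-b_\star\|^j\ud\mu\le C(R^2\M_R\tau+\sqrt\tau)$.

Let $\Omega_R$ be the event that all $2n$ observations lie in $B_R$. Its complement has probability at most $2n\tau$. Given $\Omega_R$, the samples are i.i.d.\ from $\mu^R$ and $\nu^R$. Theorem~\ref{thm:coupling} now gives the bound for $\phi$. Likewise, \eqref{eq:map1} gives
\[
\E\Big[\int\|b_n-b^R\|^j\ud\mu^R\,\Big|\,\Omega_R\Big]\le C_d\,R^2\,\frac{(\eta\log n)^{3d/4}}{\sqrt n}.
\]

It remains to consider the set where $\Omega_R$ fails or $x\notin B_R$. It has $(\p\otimes\mu)$-measure at most $3n\tau$. Since $\|b_n\|\le\max_i\|Y_i\|$, we have $\E\int\|b_n-b_\star\|^{2j}\ud\mu\le Cn$. By the Cauchy--Schwarz inequality, this set contributes at most $Cn\sqrt\tau\le C/\sqrt n$.

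\subsection{The example in Theorem~\ref{thm:cost}}\label{app:two}

Call the two points $+$ and $-$. Let $S(a,a')$ be the cost when the two marginals give masses $a$ and $a'$ to $+$. This function is bounded, symmetric, and smooth near $(\frac12,\frac12)$. By Taylor's formula and the binomial moments, $n(\E S_n-S)\to\frac14\partial_a^2S(\frac12,\frac12)$.

The coupling is determined by its marginals and by the relation $\pi_{++}\pi_{--}=e^{2\eta}\pi_{+-}\pi_{-+}$. At $(\frac12,\frac12)$ we find
\[
2\pi_{++}=(1+e^{-\eta})^{-1},\qquad2\pi_{-+}=(1+e^\eta)^{-1},\qquad\partial_a\pi_{++}=-\partial_a\pi_{-+}=\tfrac12 .
\]
By duality,
\[
\eta\,\partial_aS=\eta\big(f_\star(+)-f_\star(-)\big)=\log\frac{\pi_{++}}{\pi_{-+}}-\log\frac a{1-a}-\eta .
\]
Hence $\eta\,\partial_a^2S(\frac12,\frac12)=(2+e^\eta+e^{-\eta})-4=4\sinh^2(\eta/2)$, as claimed.

\begin{thebibliography}{WMA23}\small

\bibitem[BGLN23]{BGLN23} E.~del Barrio, A.~Gonz\'alez-Sanz, J.-M.~Loubes and J.~Niles-Weed. An improved central limit theorem and fast convergence rates for entropic transportation costs. \emph{SIAM J. Math. Data Sci.} 5, 2023.

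\bibitem[Bel26]{Bel26} D.~Belomestny. Uniform statistical convergence of empirical Sinkhorn potentials with exponential and polynomial dependence on the regularization parameter. arXiv:2608.29152, 2026.

\bibitem[CL11]{CL11} T.~T.~Cai and M.~G.~Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 2011.

\bibitem[CPT23]{CPT23} G.~Carlier, P.~Pegon and L.~Tamanini. Convergence rate of general entropic optimal transport costs. \emph{Calc. Var. Partial Differential Equations} 62, 2023.

\bibitem[CNR25]{CNR25} S.~Chewi, J.~Niles-Weed and P.~Rigollet. \emph{Statistical Optimal Transport}. Lecture Notes in Mathematics 2364, Springer, 2025.

\bibitem[CCGT24]{CCGT24} A.~Chiarini, G.~Conforti, G.~Greco and L.~Tamanini. A semiconcavity approach to stability of entropic plans and exponential convergence of Sinkhorn's algorithm. arXiv:2412.09235, 2024.

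\bibitem[Cut13]{Cut13} M.~Cuturi. Sinkhorn distances: lightspeed computation of optimal transport. \emph{NeurIPS}, 2013.

\bibitem[EN22]{EN22} S.~Eckstein and M.~Nutz. Quantitative stability of regularized optimal transport and convergence of Sinkhorn's algorithm. \emph{SIAM J. Math. Anal.} 54, 2022.

\bibitem[FL89]{FL89} J.~Franklin and J.~Lorenz. On the scaling of multidimensional matrices. \emph{Linear Algebra Appl.} 114--115, 1989.

\bibitem[GCB+19]{GCB19} A.~Genevay, L.~Chizat, F.~Bach, M.~Cuturi and G.~Peyr\'e. Sample complexity of Sinkhorn divergences. \emph{AISTATS}, 2019.

\bibitem[GM26]{GM26} T.~Gonzalez and G.~Mena. Statistical rates for entropic optimal transport in the discrete to subGaussian regime. arXiv:2609.26647, 2026.

\bibitem[GNS26]{GNS26} A.~Gonz\'alez-Sanz, M.~Nutz and A.~J.~Stromme. Finite-sample bounds for regularized optimal transport. arXiv:2606.25947, 2026.

\bibitem[LNS99]{LNS99} O.~Lepski, A.~Nemirovski and V.~Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 1999.

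\bibitem[MNW19]{MNW19} G.~Mena and J.~Niles-Weed. Statistical bounds for entropic optimal transport: sample complexity and the central limit theorem. \emph{NeurIPS}, 2019.

\bibitem[Min62]{Min62} G.~J.~Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29, 1962.

\bibitem[Nut21]{Nut21} M.~Nutz. \emph{Introduction to Entropic Optimal Transport}. Lecture notes, Columbia University, 2021.

\bibitem[PDN23]{PDN23} A.-A.~Pooladian, V.~Divol and J.~Niles-Weed. Minimax estimation of discontinuous optimal transport maps: the semi-discrete case. \emph{ICML}, 2023.

\bibitem[RS22]{RS22} P.~Rigollet and A.~J.~Stromme. On the sample complexity of entropic optimal transport. arXiv preprint, 2022; \emph{Ann. Statist.} 53, 2025.

\bibitem[Sht87]{Sht87} Yu.~M.~Shtarkov. Universal sequential coding of single messages. \emph{Probl. Inf. Transm.} 23, 1987.

\bibitem[Str23]{Str23} A.~J.~Stromme. Sampling from a Schr\"odinger bridge. \emph{AISTATS}, 2023.

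\bibitem[Str24]{Str24} A.~J.~Stromme. Minimum intrinsic dimension scaling for entropic optimal transport. arXiv:2306.03398.

\bibitem[WMA23]{WMA23} M.~Werenski, J.~M.~Murphy and S.~Aeron. Estimation of entropy-regularized optimal transport maps between non-compactly supported measures. arXiv:2311.11934, 2023.

\end{thebibliography}
\end{document}
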